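\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
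\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\newtheorem{rmk}[Th]{Remark}

\title[Analytic fluctuations in the Single Ring Theorem]{An elementary proof of the analytic fluctuations in the Single Ring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bA=\bU\bT\bV$ be an $N\times N$ matrix, with $\bU,\bV$ independent Haar unitary matrices. Benaych-Georges and Rochet proved that $\Tr(f(\bA)\bM)$ has Gaussian fluctuations when $f$ is analytic near the annulus of the Single Ring Theorem and $\Tr\bM\bM^*$ is of order $N$. We give a short and self-contained proof of their theorem. The tails of the Laurent series are controlled by the second moment of a determinant, and its individual terms by Wick's formula. No Weingarten calculus, moments of high powers or resolvent norm estimates are needed. The proof also removes the regularity assumption on the singular values of $\bT$, and relaxes the bounds on the operator norms of $\bT$ and $\bT^{-1}$ from $O(1)$ to $o(\sqrt N)$.
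\end{abstract}

\maketitle

\section{Introduction}

Consider an $N\times N$ matrix $\bA=\bU\bT\bV$, where the singular values of $\bT$ are given and $\bU,\bV$ are independent Haar unitary matrices. According to the Single Ring Theorem of Guionnet, Krishnapur and Zeitouni \cite{GKZ}, under suitable hypotheses, the eigenvalues of $\bA$ fill, as $N\to\infty$, the annulus $S$ whose radii $a\le b$ are given by
$$a^{-2}=\lim N^{-1}\Tr\big((\bT\bT^*)^{-1}\big),\qquad b^2=\lim N^{-1}\Tr\bT\bT^*.$$
In \cite{BR}, Benaych-Georges and Rochet proved a joint central limit theorem for the variables
$$\Tr(f(\bA)\bM),$$
where $f$ is analytic near $S$ and $\bM$ is deterministic. Only the Frobenius norm of $\bM$ is controlled, so their theorem covers at once:
\begin{itemize}
\item[--] linear spectral statistics, studied by Diaconis and Shahshahani \cite{DS} for unitary matrices and by Rider and Silverstein \cite{RS} for matrices with i.i.d.\ entries,
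\item[--] rescaled entries of $f(\bA)$, in the tradition of Borel's theorem \cite{Borel}.
\end{itemize}
The purpose of this note is to give a simpler proof. Once $f$ is expanded in a Laurent series, there are two problems to solve, which we discuss in turn.

\subsection{High powers of $\bA$}
The main difficulty is that $\bA$ is not normal. Its operator norm is in general larger than $b$, so the obvious bound on $\bA^n$ does not control the tails of the series. Two substantial results are imported in \cite{BR} for this purpose. The first one, from \cite{B}, bounds moments of $\bA^n$ for $n$ up to $N^{1/6}$, through Weingarten calculus in growing degree. The second one, from \cite{BRout}, bounds the operator norms of all the powers of $\bA$. It depends on the estimates of Guionnet and Zeitouni \cite{GZ}, and hence on a regularity assumption on the singular values of $\bT$.

We replace both by the inequality
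\begin{equation}\label{eq:intro}
\E|e_n(\bA\bB)|^2\le \big(N^{-1}\Tr\bT\bT^*\big)^n\big(N^{-1}\Tr\bB\bB^*\big)^n,
\end{equation}
where $\bT,\bB$ are deterministic and $e_n$ is the $n$th elementary symmetric function of the eigenvalues. It holds for all $n$ and $N$, and takes a few lines to prove. It combines Maclaurin's inequality with a classical identity, used for instance by Fyodorov and Khoruzhenko \cite{FK} to compute moments of characteristic polynomials.

The idea of coupling a second moment bound on $\det(\bI-z\bA)$ with a limit theorem for traces of fixed powers is due to Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG}. They applied it to matrices with i.i.d.\ entries, partly inspired by Basak and Zeitouni \cite{BZ}. We adapt it to the present model with two additions. Differentiating $\det(\bI-z\bA(\bI+t\bM))$ in $t$ brings in the matrix $\bM$, and the Schwarz lemma replaces the convergence of random analytic functions.

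\subsection{Fixed powers of $\bA$}
For Laurent polynomials, the proof of \cite{BR} uses the Weingarten calculus \cite{W,CS} to show that different powers decouple, and then that the moments satisfy a Gaussian recursion. Another route is offered by second order freeness \cite{MS,MSS}, together with the later theorem of Benaych-Georges, C\'ebron and Rochet \cite{BCR}, which passes from traces to general test matrices. That route also rests on the Weingarten calculus, and it does not address the tails.

Our starting point is that $(\bA^{-1})^*=\bU(\bT^{-1})^*\bV$. Thus every variable of interest is a polynomial in the entries of $\bU$ and $\bV$ involving no conjugates, or the conjugate of such a polynomial. For these polynomials, Borel's theorem and the Cauchy--Schwarz inequality suffice to replace $\sqrt N\bU$ and $\sqrt N\bV$ by Gaussian matrices. A single application of Wick's formula then gives normality, independence and the covariance. The pairings which survive are the spoke diagrams familiar from \cite{MS,MSS}.

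\subsection{Organisation of the paper}
The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. The appendix proves the two facts about the Haar measure that we need. We take for granted only textbook results: the Cauchy--Binet formula, Maclaurin's inequality, the Gram--Schmidt construction of the Haar measure, Wick's formula, the method of moments and basic complex analysis.

\section{Main result}\label{sec:main}

For $N\times N$ matrices, we write $\|\cdot\|_{\op}$ for the operator norm and set
$$\ip{\bB}{\bC}:=N^{-1}\Tr\bB\bC^*,\qquad \|\bB\|_2:=\ip{\bB}{\bB}^{1/2},\qquad \|\bB\|_{\Fr}:=\sqrt N\,\|\bB\|_2 .$$
Let $\bA=\bU\bT\bV$, where the three factors are independent and $\bU,\bV$ are Haar unitary matrices. All matrices depend on $N$, and limits are taken as $N\to\infty$.

\begin{assum}\label{as:1}
In probability, $\|\bT\|_2$ tends to a constant $b>0$ and $N^{-1/2}\|\bT\|_{\op}$ tends to $0$.
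\end{assum}

\begin{assum}\label{as:2}
In probability, $\|\bT^{-1}\|_2^{-1}$ (read as $0$ if $\bT$ is singular) tends to a constant $a\ge0$. If $a>0$, then $N^{-1/2}\|\bT^{-1}\|_{\op}$ tends to $0$ in probability.
\end{assum}

Let $S:=\{z\in\C\,;\,a\le|z|\le b\}$. A function $f$ analytic near $S$ has an expansion
$$f(z)=\sum_{n\in\Z}a_n(f)z^n.$$
If $a=0$, then $S$ is a disc and $a_n(f)=0$ for $n<0$. In that case, all terms involving these coefficients are omitted below.

\begin{Th}\label{th:main}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold. Consider functions $f_1,\ldots,f_k$ analytic near $S$ and deterministic matrices $\bM_1,\ldots,\bM_k$ for which the finite limits
$$\tau_i=\lim \frac1N\Tr\bM_i,\qquad \alpha_{ij}=\lim \frac1N\Tr\bM_i\bM_j^*,\qquad \beta_{ij}=\lim \frac1N\Tr\bM_i\bM_j$$
exist. Then the matrices $f_j(\bA)$ are defined with probability tending to one, and
$$X_N:=\Big(\Tr (f_j(\bA)\bM_j)-a_0(f_j)\Tr\bM_j\Big)_{j=1}^k$$
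tends in law to the centered complex Gaussian vector $\G=(\G_1,\ldots,\G_k)$ with
\begin{align}
\E\G_i\G_j&=\sum_{n\ge1}\big((n-1)\tau_i\tau_j+\beta_{ij}\big)\big(a_n(f_i)a_{-n}(f_j)+a_{-n}(f_i)a_n(f_j)\big),\label{eq:cov1}\\
\E\G_i\ol{\G_j}&=\sum_{n\ge1}\big((n-1)\tau_i\ol{\tau_j}+\alpha_{ij}\big)\big(a_n(f_i)\ol{a_n(f_j)}\,b^{2n}+a_{-n}(f_i)\ol{a_{-n}(f_j)}\,a^{-2n}\big).\label{eq:cov2}
\end{align}
\end{Th}

\begin{rmk}[Comparison of the hypotheses]
The main theorem of \cite{BR} has the same conclusion. It requires in addition that $\|\bT\|_{\op}$, and $\|\bT^{-1}\|_{\op}$ if $a>0$, be bounded by a constant with probability tending to one. It also requires a bound on the Stieltjes transform of the singular values close to the real axis. It is therefore contained in Theorem \ref{th:main}.
\end{rmk}

\begin{rmk}[The scale $\sqrt N$]
One cannot replace $o(\sqrt N)$ by $O(\sqrt N)$ in Assumption \ref{as:1}. For $\bT=\operatorname{diag}(\sqrt N,0,\ldots,0)$, we have $a=0$ and $b=1$. The variable $\Tr\bA^2=N(\bV\bU)_{11}^2$ then tends to the square of a standard complex Gaussian variable, which is not Gaussian.
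\end{rmk}

\begin{rmk}\label{rmk:series}
The series \eqref{eq:cov1} and \eqref{eq:cov2} converge absolutely. Indeed, $a_n(f_j)b^n$ and $a_{-n}(f_j)a^{-n}$ decay geometrically as $n\to+\infty$, and $a\le b$ by the Cauchy--Schwarz inequality.
\end{rmk}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We write the proof for $a>0$. For $a=0$, delete everything that concerns inverses and negative powers, and replace annuli by discs. We set $X_N:=0$ when some $f_j(\bA)$ is undefined.

We may take $\bT$ deterministic. Indeed, let $\Omega_N$ be the set of matrices for which the quantities in Assumptions \ref{as:1} and \ref{as:2} are within $\eps_N$ of their limits, where $\eps_N\to0$ so slowly that $\mathbb{P}(\bT\in\Omega_N)\to1$. If the theorem holds for every deterministic sequence chosen in the sets $\Omega_N$, then the probabilities and expectations involved converge uniformly over $\Omega_N$. One can then integrate over $\bT$.

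\subsection{Removal of the negative powers}
Set $\wt\bT:=(\bT^{-1})^*$. Then $(\bA^{-1})^*=\bU\wt\bT\bV$, so that
\begin{equation}\label{eq:inverse}
\ol{\Tr(\bA^{-n}\bM)}=\Tr\big((\bU\wt\bT\bV)^n\bM^*\big).
\end{equation}
Moreover, $\wt\bT$ satisfies Assumption \ref{as:1} with $1/a$ in place of $b$, and $\ip{\bT}{\wt\bT}=1$. It is thus enough to study positive powers, provided that several matrices $\bT$ are allowed. The following proposition is proved in Section \ref{sec:fixed}.

\begin{propo}\label{prop:fixed}
For $\lambda$ in a finite set, let $n_\lambda\ge1$ be a fixed integer and let $\bT_\lambda,\bM_\lambda$ be deterministic matrices. Suppose that $\|\bT_\lambda\|_{\op}=o(\sqrt N)$ and that all the sequences $\ip{\bT_\lambda}{\bT_\mu}$, $\ip{\bM_\lambda}{\bM_\mu}$, $\ip{\bM_\lambda}{\bI}$ converge. Then the variables
$$Z_\lambda:=\Tr\big((\bU\bT_\lambda\bV)^{n_\lambda}\bM_\lambda\big)$$
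converge jointly, in moments and in law, to a centered complex Gaussian vector $(\zeta_\lambda)$ such that $\E\zeta_\lambda\zeta_\mu=0$ and $\E\zeta_\lambda\ol{\zeta_\mu}=\Gamma_{\lambda\mu}$. Here $\Gamma_{\lambda\mu}:=0$ if $n_\lambda\ne n_\mu$, and, if $n_\lambda=n_\mu=n$,
$$\Gamma_{\lambda\mu}:=\lim\ \ip{\bT_\lambda}{\bT_\mu}^n\Big(\ip{\bM_\lambda}{\bM_\mu}+(n-1)\ip{\bM_\lambda}{\bI}\ip{\bI}{\bM_\mu}\Big).$$
\end{propo}

Fix $n_0$ and apply the proposition to the triples $(n,\bT,\bM_j)$ and $(n,\wt\bT,\bM_j^*)$, for $1\le n\le n_0$ and $1\le j\le k$. By \eqref{eq:inverse}, the variables $\Tr(\bA^n\bM_j)$, $0<|n|\le n_0$, converge jointly to a centered Gaussian vector $(\xi_{n,j})$. For $n\ge1$,
\begin{align*}
\E\xi_{n,i}\,\ol{\xi_{n,j}}&=b^{2n}\big((n-1)\tau_i\ol{\tau_j}+\alpha_{ij}\big),\\
\E\xi_{-n,i}\,\ol{\xi_{-n,j}}&=a^{-2n}\big((n-1)\tau_i\ol{\tau_j}+\alpha_{ij}\big),\\
\E\xi_{n,i}\,\xi_{-n,j}&=(n-1)\tau_i\tau_j+\beta_{ij},
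\end{align*}
while $\E\xi_{n,i}\ol{\xi_{m,j}}=0$ for $m\ne n$ and $\E\xi_{n,i}\xi_{m,j}=0$ for $m\ne-n$. Taking linear combinations, we obtain Theorem \ref{th:main} when the $f_j$'s are Laurent polynomials.

\subsection{Tails of the Laurent series}
The next lemma controls all the powers of $\bA$ at once.

\begin{lem}\label{lem:tail}
Let $\bT,\bM$ be deterministic, with $\bT$ satisfying Assumption \ref{as:1} and $\|\bM\|_2$ bounded. Let $0<r<1/b$ and $\eta>0$. There is a constant $K'$ such that for $N$ large enough, with probability at least $1-\eta$, the spectral radius of $\bA$ is less than $1/r$ and
$$|\Tr(\bA^n\bM)|\le K'r^{-n}\qquad\text{for all }n\ge1.$$
\end{lem}

\begin{proof}
Fix $R\in(r,1/b)$ and $\theta\in(bR,1)$, and set $C:=1/(1-\theta)$. For an entire function $h$, write $\|h\|:=\max_{|z|\le R}|h(z)|$. Multiplying $\bM$ by a small constant, we may assume that $R\|\bT\|_2(1+\|\bM\|_2)\le\theta$ for $N$ large. Consider the polynomials
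\begin{gather*}
F_t(z):=\det\big(\bI-z\bA(\bI+t\bM)\big),\\
H(z):=-\partial_tF_t(z)\big|_{t=0},\qquad L_m(z):=\sum_{n=1}^m\frac{z^n}{n}\Tr\bA^n .
\end{gather*}
For $z$ close to $0$, we have
\begin{equation}\label{eq:gen}
F_0(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\Tr\bA^n\Big),\qquad \frac{H(z)}{F_0(z)}=\sum_{n\ge1}z^n\Tr(\bA^n\bM),
\end{equation}
since both sides of the second identity equal $\Tr((\bI-z\bA)^{-1}z\bA\bM)$.

We first bound these polynomials from above. By \eqref{eq:intro}, which is Lemma \ref{lem:minors} below, for $|t|\le1$ and $N$ large,
$$\E\|F_t\|\le\sum_{n=0}^NR^n\,\E\big|e_n\big(\bA(\bI+t\bM)\big)\big|\le\sum_{n\ge0}\theta^n=C.$$
By Cauchy's formula, $-H$ is the average of $t^{-1}F_t$ over the circle $|t|=1$, so $\E\|H\|\le C$ too. Finally, Proposition \ref{prop:fixed} gives $\E|\Tr\bA^n|^2\to nb^{2n}$. Hence, for each fixed $m$,
$$\limsup_{N\to\infty}\E\|L_m\|\le\sum_{n=1}^m\frac{(bR)^n}{\sqrt n}<C.$$
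Set $K:=3C/\eta$. As $K$ does not depend on $m$, we can now fix $m$ such that
$$(Ke^K+1)(r/R)^{m+1}\le1/2 .$$
By Markov's inequality, for $N$ large, $\|F_0\|$, $\|H\|$ and $\|L_m\|$ are all at most $K$ on an event of probability at least $1-\eta$.

On this event, we bound $F_0$ from below. By \eqref{eq:gen}, the entire function $F_0e^{L_m}-1$ vanishes at $0$ to order at least $m+1$. Its modulus is at most $Ke^K+1$ for $|z|\le R$. By the Schwarz lemma, it is at most $1/2$ for $|z|\le r$. Therefore
$$|F_0(z)|\ge e^{-K}/2\qquad\text{for }|z|\le r .$$
It follows that $\bA$ has no eigenvalue of modulus at least $1/r$. It also follows that $H/F_0$ is analytic and bounded by $K':=2Ke^K$ on this disc. Cauchy's estimates for the second series in \eqref{eq:gen} conclude the proof.
\end{proof}

We can now treat general functions $f_j$. Choose $0<a'<a$ and $b'>b$ such that they are analytic near $\{a'\le|z|\le b'\}$, and let $\eta>0$. Apply Lemma \ref{lem:tail} to the pairs $(\bT,\bM_j)$ with $r=1/b'$, and to the pairs $(\wt\bT,\bM_j^*)$ with $r=a'$, each time with $\eta/(2k)$ in place of $\eta$. We get a constant $K'$ such that for $N$ large, with probability at least $1-\eta$, the spectrum of $\bA$ lies in $\{a'<|z|<b'\}$ and
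$$|\Tr(\bA^n\bM_j)|\le K'(b')^n,\qquad |\Tr(\bA^{-n}\bM_j)|\le K'(a')^{-n}\qquad(n\ge1,\ 1\le j\le k).$$
On this event, $f_j(\bA)$ is defined and equals $\sum_na_n(f_j)\bA^n$.

Let $X_{N,n_0}$ and $\G^{(n_0)}$ be defined as $X_N$ and $\G$, with the Laurent series restricted to $|n|\le n_0$. On the same event, $|X_N-X_{N,n_0}|\le K'\kappa(n_0)$, where
$$\kappa(n_0):=\sum_{j=1}^k\sum_{n>n_0}\big(|a_n(f_j)|(b')^n+|a_{-n}(f_j)|(a')^{-n}\big)\underset{n_0\to\infty}{\longrightarrow}0 .$$
We have seen that $X_{N,n_0}$ tends in law to $\G^{(n_0)}$. So for any $1$-Lipschitz function $\Phi$ bounded by $1$,
$$\limsup_{N\to\infty}|\E\Phi(X_N)-\E\Phi(\G)|\le2\eta+K'\kappa(n_0)+|\E\Phi(\G^{(n_0)})-\E\Phi(\G)| .$$
The last term tends to $0$ as $n_0\to\infty$, because the covariances converge (Remark \ref{rmk:series}). Letting $n_0\to\infty$ and then $\eta\to0$, we deduce Theorem \ref{th:main} from Proposition \ref{prop:fixed}.

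\subsection{Proof of Proposition \ref{prop:fixed}}\label{sec:fixed}
Let $P=Z_{\lambda_1}\cdots Z_{\lambda_p}$ and $Q=Z_{\mu_1}\cdots Z_{\mu_q}$, repetitions being allowed. We shall prove that
\begin{equation}\label{eq:goal}
\E P\ol Q\longrightarrow\mathbf{1}_{p=q}\sum_{\sigma\in S_p}\prod_{s=1}^p\Gamma_{\lambda_s\mu_{\sigma(s)}} .
\end{equation}
The case $p=q=1$ shows that $\Gamma$ is positive semidefinite, so that $(\zeta_\lambda)$ exists. The right-hand side is then Wick's formula for its moments, and the method of moments gives the proposition.

If $\sum_sn_{\lambda_s}\ne\sum_sn_{\mu_s}$, then both sides of \eqref{eq:goal} vanish, the left one because $\bU$ can be multiplied by a phase. So we suppose that these sums have the same value $d/2$. There are three steps: {\bf a)} we write $\E P\ol Q$ as a sum over permutations, {\bf b)} we discard most of the terms, {\bf c)} we add up the others.

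\subsubsection*{{\bf a)} Expansion of the moment}
Write each trace in $P$ in the form
$$\Tr\big(\bU\,\bT_\lambda\,\bV\,\bI\ \ \bU\,\bT_\lambda\,\bV\,\bI\ \cdots\ \bU\,\bT_\lambda\,\bV\,\bM_\lambda\big).$$
Number the unitary letters of $P$ from $1$ to $d$, from left to right, so that $\bU$ occupies the odd positions and $\bV$ the even ones. Let $\gamma\in S_d$ send each position to the next one in the same trace, cyclically. Let $\bB_x$ be $N^{-1/2}$ times the deterministic matrix which follows position $x$. By hypothesis,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|\bB_x\|_{\Fr}=O(1)\quad\text{for every }x,\\
\|\bB_x\|_{\op}=o(1)\quad\text{unless $x$ is the last position of its trace.}
\end{gathered}
\end{equation}
For $\bi,\bj\in\{1,\ldots,N\}^d$, set
\begin{equation}\label{eq:w}
w_{\bi,\bj}:=N^{d/2}\,u_{i_1j_1}v_{i_2j_2}\cdots u_{i_{d-1}j_{d-1}}v_{i_dj_d}.
\end{equation}
Then
$$P=\sum_{\bi,\bj}\varphi(\bi,\bj)\,w_{\bi,\bj},\qquad\text{where}\quad\varphi(\bi,\bj):=\prod_{x=1}^d(\bB_x)_{j_x,\,i_{\gamma(x)}} .$$
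Each index occurs exactly once in this product, so $\|\varphi\|_{\ell^2}=\prod_x\|\bB_x\|_{\Fr}=O(1)$. Let $\delta$, $\bC_x$ and $\psi$ be the analogues of $\gamma$, $\bB_x$ and $\varphi$ for $Q$.

Let $S_d'$ be the group of permutations of $\{1,\ldots,d\}$ which send odd positions to odd positions. Lemma \ref{lem:gauss} gives
$$\E P\ol Q=\sum_{\pi\in S_d'}W(\pi)+o(1),\qquad W(\pi):=\sum_{\bi,\bj}\varphi(\bi,\bj)\,\ol{\psi(\bi\circ\pi^{-1},\bj\circ\pi^{-1})} .$$
Fix $\pi$, and set $\gamma':=\pi^{-1}\delta\pi$ and $\rho:=(\gamma')^{-1}\gamma$. Summing first over $\bj$, we get
\begin{equation}\label{eq:W}
\begin{aligned}
W(\pi)&=\sum_{\bi}\prod_{x=1}^d\big(\bC_{\pi(x)}^*\bB_x\big)_{i_{\gamma'(x)},\,i_{\gamma(x)}}\\
&=\prod_{(x_1\cdots x_\ell)\text{ cycle of }\rho}\Tr\big(\bC_{\pi(x_1)}^*\bB_{x_1}\cdots\bC_{\pi(x_\ell)}^*\bB_{x_\ell}\big).
\end{aligned}
\end{equation}
The second equality holds because the column index of the factor $x$ is the row index of the factor $\rho(x)$.

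\subsubsection*{{\bf b)} The terms with $\rho\ne id$ are negligible}
The trace of a product of at least two matrices is bounded by the product of their Frobenius norms. If there are at least three matrices, any one of these norms can be replaced by the operator norm. So, by \eqref{eq:norms}, every trace in \eqref{eq:W} is $O(1)$. Moreover, $W(\pi)\to0$ as soon as $\rho$ moves a point $x$ for which $\|\bB_x\|_{\op}$ or $\|\bC_{\pi(x)}\|_{\op}$ is $o(1)$.

Each trace of $P$ or $Q$ has only one last position, and $\pi$ maps the cycles of $\gamma'$ onto those of $\delta$. It is thus enough to find two points moved by $\rho$ in the same cycle of $\gamma$, or in the same cycle of $\gamma'$.

Let $x$ be moved by $\rho$, and suppose that no other point of its $\gamma$-cycle is moved. Then $\gamma'=\gamma$ on the rest of this cycle, so that iterating $\gamma'$ from $\gamma(x)$ leads to $x$. Hence $\rho(x)=(\gamma')^{-1}(\gamma(x))$ lies in the $\gamma'$-cycle of $x$. The points $x$ and $\rho(x)$ are distinct and both moved by $\rho$, as required.

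\subsubsection*{{\bf c)} The terms with $\rho=id$ give the limit covariance}
The condition $\rho=id$ reads $\pi\gamma=\delta\pi$. It says that $\pi$ matches the traces of $P$ bijectively with traces of $Q$ of the same lengths, and acts on each one by a rotation. In particular, $p=q$. By \eqref{eq:W}, we then have $W(\pi)=\prod_x\Tr(\bB_x\bC_{\pi(x)}^*)$.

Suppose that $Z_\lambda$ is matched with $Z_\mu$, where $n_\lambda=n_\mu=n$. Exactly $n$ rotations send odd positions to odd positions. One of them puts $\bM_\lambda$ opposite $\bM_\mu$, and contributes the factor
$$\ip{\bT_\lambda}{\bT_\mu}^n\ip{\bM_\lambda}{\bM_\mu}.$$
Each of the $n-1$ others puts both $\bM_\lambda$ and $\bM_\mu$ opposite an identity matrix, and contributes
$$\ip{\bT_\lambda}{\bT_\mu}^n\ip{\bM_\lambda}{\bI}\ip{\bI}{\bM_\mu}.$$
The sum of these $n$ factors tends to $\Gamma_{\lambda\mu}$. The rotations are chosen independently for the different pairs of traces, so summing over the matchings gives \eqref{eq:goal}. \qed

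\appendix
\section{Two lemmas on the Haar measure}

\subsection{Coefficients of the characteristic polynomial}
Define $e_n(\bX)$ by
$$\det(\bI-z\bX)=\sum_{n=0}^N(-z)^ne_n(\bX).$$
For $\bX$ positive semidefinite, Maclaurin's inequality \cite[Th.~52]{HLP}, applied to the eigenvalues, states that $e_n(\bX)\le\binom Nn(N^{-1}\Tr\bX)^n$. The equality in the next lemma is a case of the orthogonality of Schur functions (see \cite[Sect.~3]{FK}). We prove it directly.

\begin{lem}\label{lem:minors}
For any deterministic matrices $\bT,\bB$ and any $0\le n\le N$,
$$\E|e_n(\bU\bT\bV\bB)|^2=\binom Nn^{-2}e_n(\bT\bT^*)\,e_n(\bB\bB^*)\le\big(\|\bT\|_2\|\bB\|_2\big)^{2n}.$$
\end{lem}

\begin{proof}
For subsets $I,J$ of $\{1,\ldots,N\}$ with $n$ elements, let $\bX_{IJ}$ be the minor of $\bX$ with rows $I$ and columns $J$. We have $e_n(\bX)=\sum_I\bX_{II}$, so the Cauchy--Binet formula gives
$$e_n(\bU\bT\bV\bB)=\sum_{I,J,K,L}\bU_{IJ}\bT_{JK}\bV_{KL}\bB_{LI},\qquad e_n(\bX\bX^*)=\sum_{I,J}|\bX_{IJ}|^2 .$$
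The law of $\bU$ is unchanged when a row or a column is multiplied by a phase, so distinct minors of $\bU$ are orthogonal in $L^2$. It is unchanged when rows or columns are permuted, so $\E|\bU_{IJ}|^2$ does not depend on $I,J$. As $\sum_J|\bU_{IJ}|^2=(\bU\bU^*)_{II}=1$, its value is $\binom Nn^{-1}$. The products $\bU_{IJ}\bV_{KL}$ are therefore orthogonal, with squared norm $\binom Nn^{-2}$. This proves the equality, and Maclaurin's inequality gives the bound.
\end{proof}

\subsection{Comparison with Gaussian matrices}
The next lemma is a form of the well-known fact that Haar integrals obey Wick's formula to leading order \cite{W,CS}. We deduce it from the matrix version of Borel's theorem, whose usual proof (see e.g.\ \cite{PR}) is recalled on the way.

\begin{lem}\label{lem:gauss}
Fix an even integer $d$, and let $w_{\bi,\bj}$ and $S_d'$ be as in Section \ref{sec:fixed}. There is a sequence $\eps_N\to0$ such that for all deterministic arrays $\varphi,\psi$, the variables $P=\sum\varphi(\bi,\bj)w_{\bi,\bj}$ and $Q=\sum\psi(\bi,\bj)w_{\bi,\bj}$ satisfy
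$$\Big|\E P\ol Q-\sum_{\pi\in S_d'}\sum_{\bi,\bj}\varphi(\bi,\bj)\,\ol{\psi(\bi\circ\pi^{-1},\bj\circ\pi^{-1})}\Big|\le\eps_N\|\varphi\|_{\ell^2}\|\psi\|_{\ell^2}.$$
\end{lem}

\begin{proof}
Define $g_{\bi,\bj}$ as in \eqref{eq:w}, with $\sqrt N\bU$ and $\sqrt N\bV$ replaced by two independent matrices of i.i.d.\ standard complex Gaussian variables. By Wick's formula, $\E g_{\bi,\bj}\ol{g_{\bi',\bj'}}$ is the number of $\pi\in S_d'$ such that $\bi'=\bi\circ\pi^{-1}$ and $\bj'=\bj\circ\pi^{-1}$. The difference to be bounded is thus
\begin{equation}\label{eq:diff}
\sum_{\bi,\bj,\bi',\bj'}\varphi(\bi,\bj)\,\ol{\psi(\bi',\bj')}\,\Delta(\bi,\bj,\bi',\bj'),\qquad\text{where}\quad\Delta:=\E w_{\bi,\bj}\ol{w_{\bi',\bj'}}-\E g_{\bi,\bj}\ol{g_{\bi',\bj'}} .
\end{equation}
In both models, rows and columns can be multiplied by phases. Hence $\Delta=0$ unless $\bi'$ is a rearrangement of $\bi$ and $\bj'$ is a rearrangement of $\bj$. The modulus of \eqref{eq:diff} is therefore at most
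$$\max|\Delta|\sum_{\sigma,\sigma'\in S_d}\sum_{\bi,\bj}|\varphi(\bi,\bj)|\,|\psi(\bi\circ\sigma,\bj\circ\sigma')|\le(d!)^2\max|\Delta|\ \|\varphi\|_{\ell^2}\|\psi\|_{\ell^2},$$
by the Cauchy--Schwarz inequality.

It remains to see that $\max|\Delta|\to0$. In both models, rows and columns can be permuted, so we need only consider indices which are all at most $d$. This leaves a fixed finite number of moments of the upper left $d\times d$ corners.

Let $\bG$ be an $N\times d$ matrix of i.i.d.\ standard complex Gaussian variables. By the Gram--Schmidt construction, the first $d$ columns of $\sqrt N\bU$ have the law of $\bG\bR^{-1}$, where $\bR$ is the upper triangular matrix with positive diagonal such that $\bR^*\bR=N^{-1}\bG^*\bG$. By the law of large numbers, $\bR$ tends in probability to the $d\times d$ identity matrix. So the corners of $\sqrt N\bU$ and $\sqrt N\bV$ tend in law to independent Gaussian corners. Their moments converge too: $|u_{11}|^2$ has the Beta$(1,N-1)$ law, so that for every $m$,
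$$\E|\sqrt Nu_{11}|^{2m}=\frac{m!\,N^m}{N(N+1)\cdots(N+m-1)}\le m!\,,$$
which gives uniform integrability.
\end{proof}

\end{document}
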